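\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate,fullpage,hyperref}
\numberwithin{equation}{section}

\newcommand{\on}{\operatorname}
\newcommand{\bC}{\mathbb C}
\newcommand{\bD}{\mathbb D}
\newcommand{\bG}{\mathbb G}
\newcommand{\bP}{\mathbb P}
\newcommand{\bR}{\mathbb R}
\newcommand{\bV}{\mathbb V}
\newcommand{\bX}{\mathbf X}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fz}{\mathfrak z}
\newcommand{\Ga}{\Gamma}
\newcommand{\la}{\lambda}
\newcommand{\Gr}{\on{Gr}}
\newcommand{\gr}{\on{gr}}
\newcommand{\DR}{\on{DR}}
\newcommand{\Op}{\on{Op}}
\newcommand{\Fun}{\on{Fun}}
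\newcommand{\Sym}{\on{Sym}}
\newcommand{\Lie}{\on{Lie}}
\newcommand{\isom}{\xrightarrow{\ \simeq\ }}
\newcommand{\Lotimes}{\otimes^{L}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{sthm}[thm]{Splitting Theorem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{A Hodge-theoretic refinement of the Feigin-Frenkel theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We lift the compatibility between the Feigin-Frenkel isomorphism and geometric Satake to mixed Hodge modules. For any mixed Hodge module on the affine Grassmannian, every critically twisted step of the Hodge filtration has vanishing higher cohomology, and the Hecke eigen-isomorphism of Beilinson and Drinfeld matches the Hodge filtration with the oper filtration. We also show that the vanishing holds at a real multiple of the critical level if and only if that level is critical or lower.
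\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{} This article shows that the theorem of Feigin-Frenkel and Beilinson-Drinfeld, as reproved by Raskin \cite{Ras}, holds one step of the Hodge filtration at a time, and for arbitrary mixed Hodge modules (see Theorem \ref{t:main}).

\subsection{} Let $G$ be a simply connected semisimple complex group with Lie algebra $\fg$ and opposite Borel subgroups $B$, $B^-$. Put $O=\bC[[t]]$, $K=\bC((t))$ and $L_i=-t^{i+1}\partial_t$. Let $\bV$ be the vacuum module of the Kac-Moody algebra at the critical level $\kappa_{crit}$, and let $\fz=\bV^{G(O)}=\on{End}(\bV)$. Both carry the PBW filtration $F_\bullet$.

\subsection{} Let $\check G$ be the Langlands dual group. We regard the half sum $\rho$ of the positive roots of $G$ as an element of $\check\fg$, and fix a principal triple $(p_{-1},2\rho,p_1)$. A $\check G$-oper on the formal disc has a unique normal form
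\[
\partial_t+p_{-1}+u(t),\qquad u(t)\in\check\fg^{\,p_1}[[t]].
\]
Let $\Op$ be the scheme of opers. For a finite-dimensional representation $V$ of $\check G$, the fibers at $t=0$ form a vector bundle on $\Op$, with module of sections $\cV$. The normal form gives $\cV=\Fun(\Op)\otimes V$. We write $V(j)\subset V$ for the eigenspace of $\rho$ with eigenvalue $-j$.

\subsection{} Let $\Gr=G(K)/G(O)$. For $x\in\Gr$ let $\fg_x\subset\fg(K)$ be its stabilizer. The \emph{critical line bundle} is the ample line bundle $\cL$ on $\Gr$ whose square has fibers
\begin{equation}\label{e:L}
\cL_x^2=\det\big(\fg(O)/(\fg(O)\cap\fg_x)\big)\otimes\det\big(\fg_x/(\fg(O)\cap\fg_x)\big)^{-1}.
\end{equation}
For a right $D$-module $M$ on $\Gr$, the space $\Ga(M):=\Ga(\Gr,M\otimes\cL)$ is a Kac-Moody module of critical level. Let $\cF_V$ be the $D$-module attached to $V$ by geometric Satake. Our starting point is the following result of \cite{FF} and \cite{BD}, which is the subject of \cite{Ras}.

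\begin{thm}\label{t:ff}
There are isomorphisms $\fz\simeq\Fun(\Op)$ and $\Ga(\cF_V)^{G(O)}\simeq\cV$, natural in $V$ and compatible with tensor products and with the derivations of $O$. Moreover, $\cF_V\otimes\cL$ has no higher cohomology, and $\Ga(\cF_V)=\bV\otimes_\fz\cV$.
\end{thm}

The convolution formalism then gives, for every $M$, the Hecke eigen-isomorphism (\cite{BD}, \cite{FG2})
\begin{equation}\label{e:hecke}
\Ga(M)\otimes V=\Ga(M)\otimes_\fz\cV\isom\Ga(M*\cF_V).
\end{equation}

\subsection{} Now let $M$ be a mixed Hodge module on $\Gr$, always with finite-dimensional support. It has a Hodge filtration $F_\bullet M$, and we put $F_p\Ga(M)=\Ga(\Gr,F_pM\otimes\cL)$. We regard $\cF_V$ as a pure Hodge module of weight $0$. Convolution with $\cF_V$ preserves perversity \cite{Gai}, so $M*\cF_V$ is again a mixed Hodge module. Our main result is:

\begin{thm}\label{t:main}
Let $M$ be any mixed Hodge module on $\Gr$, and let $p$ be an integer.
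\begin{enumerate}
\item $H^i(\Gr,F_pM\otimes\cL)=0$ for all $i>0$.
\item For every $V$, the map \eqref{e:hecke} restricts to an isomorphism
\[
\bigoplus_j F_{p-j}\Ga(M)\otimes V(j)\isom F_p\Ga(M*\cF_V).
\]
\end{enumerate}
\end{thm}

No equivariance is imposed on $M$. For instance, (1) says that $\omega_Y\otimes\cL\otimes\Sym^pN_{Y/\Gr}$ has no higher cohomology for any smooth projective $Y\subset\Gr$. For the spherical modules we obtain:

\begin{cor}\label{c:main}
For all $V$ and $p$ we have
\[
R\Ga(\Gr,F_p\cF_V\otimes\cL)=\bigoplus_jF_{p-j}\bV\otimes V(j),
\qquad
R\Ga(\Gr,\gr\cF_V\otimes\cL)=\gr\bV\otimes V.
\]
\end{cor}

In terms of Rees modules, the last assertion of Theorem \ref{t:ff} thus extends flatly over $\bC[\hbar]$. The second formula is the fiber at $\hbar=0$, a statement about coherent sheaves on $T^*\Gr$.

\subsection{} The twist in Theorem \ref{t:main}(1) is optimal. For $a\in\bR$ there is a notion of $\cL^a$-twisted mixed Hodge module $M$, recalled in Section \ref{s:hodge}. In this case $\Ga(M)$ has level $(1+a)\kappa_{crit}$. When $G$ is simple, every real level arises in this way.

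\begin{thm}\label{t:range}
Let $a\in\bR$. The vanishing $H^i(\Gr,F_pM\otimes\cL)=0$ holds for all $i>0$, all $p$ and all $\cL^a$-twisted mixed Hodge modules $M$ if and only if $a\geq0$.
\end{thm}

\subsection{} We comment on earlier work. Frenkel and Gaitsgory \cite{FG1} proved that $\Ga$ is exact on all $D$-modules at critical and negative levels, and Raskin and Yang \cite{RY} proved the critical level localization conjecture. These results are unfiltered. For $D$-modules underlying Hodge modules, the vanishing in \cite{FG1} is the limit $p\to\infty$ of ours.

The finite-dimensional analogue of our vanishing theorem is due to Davis and Vilonen \cite{DV2} for flag varieties, and to Davis and Mason-Brown \cite{DM} for partial flag varieties. The argument of \cite{DM} moves the infinitesimal character into the dominant chamber, which cannot be done for the critical vacuum module.

For $GL_n$, a filtered Hecke eigenproperty is used in \cite{BT}. Geometric Satake for Hodge modules is developed in \cite{Fed}. Coherent versions of geometric Satake, related to the sheaves $\gr\cF_V$ of Corollary \ref{c:main}, are studied in \cite{Lia} and \cite{Loc}.

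\begin{rem}
The proof of Theorem \ref{t:range}, and so of Theorem \ref{t:main}(1), uses nothing about $\fz$. The proof of Theorem \ref{t:main}(2) does use Theorem \ref{t:ff}. We do not settle whether $F_pM\otimes\cL$ is globally generated, as the analogy with \cite{DV2} suggests.
\end{rem}

\subsection{} Here is the method. Borel conditions at two points of $\bP^1$ define a complement $\fk$ to $\fg(O)$ in $\fg(K)$. By Nakayama's lemma it is enough to bound the $\fk$-homology of the sections of $\gr M\otimes\cL$. This homology is the pairing of $M$ with an explicit filtered $D$-module $\Xi$ on a moduli space of bundles. The critical twist is the twist by half-densities, so $\Xi$ is self-dual. We deduce that $\Xi$ is a filtered summand of a tilting Hodge module, and the theorems of Artin and Kodaira-Saito then apply.

The idea that such a module controls global sections comes from \cite{DV2}, where the description of its Hodge filtration in finite type is credited to Bezrukavnikov. The comparison of two filtrations by self-duality appears in \cite{DV1}. Our construction of the tilting module follows \cite{BBM}.

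\subsection{} The text is organized as follows. Section \ref{s:hodge} collects facts about Hodge modules. Section \ref{s:bundles} relates $\Gr$ to bundles on $\bP^1$ and formulates the Splitting Theorem. Sections \ref{s:vanishing} and \ref{s:sharp} prove the two implications of Theorem \ref{t:range}. Section \ref{s:opers} proves Theorem \ref{t:main}(2), and Section \ref{s:splitting} proves the Splitting Theorem.

\section{Hodge modules}\label{s:hodge}

\subsection{} We use right $D$-modules and Saito's theory \cite{S1}, \cite{S2}, indexed so that direct images involve no shift of the filtration. On a smooth variety $X$, we denote by $\omega_X^H$ the Tate twist of the constant Hodge module which has $F_{-1}=0$ and $F_0=\omega_X$.

For twisted modules we follow \cite[\S2]{DV2}, which uses the complex Hodge modules of \cite{SS}. Saito's theory suffices for Theorem \ref{t:main}. Given a line bundle $\cL$ and $a\in\bR$, an $\cL^a$-twisted Hodge module is a monodromic mixed Hodge module with parameter $a$ on the associated $\bG_m$-torsor. A local trivialization of $\cL$ turns it into an ordinary one. For integral $a$, the twisted modules are the modules $M\otimes\cL^a$. In all cases $\gr M$ is a graded coherent sheaf on $T^*X$, and
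\[
\gr\DR(M)=\gr M\Lotimes_{\Sym T_X}\cO_X.
\]
A graded sheaf is isomorphic to its pullback under $-1:T^*X\to T^*X$, so we ignore this pullback.

\subsection{}\label{ss:facts} Let $X$ be smooth and quasi-projective of dimension $d$. We use the following known facts.

\begin{enumerate}[(a)]
\item Each $F_p$ is an exact functor, and $\gr M$ is Cohen-Macaulay of dimension $d$. Filtered modules with the latter property have a functorial filtered dual $\bD$, which for Hodge modules is their usual dual up to Tate twist \cite[2.4, 5.1.13]{S1}. We normalize it by $\bD\omega^H_X=\omega_X^H$. It changes $a$ to $-a$, and up to a shift of grading
\[
\gr\bD M=R\mathcal{H}om(\gr M,\omega_X\otimes\cO_{T^*X})[d].
\]

\item If $M$ is untwisted with projective support, then $H^i(X,\gr\DR M)=\gr H^i(X,\DR M)$ \cite[2.14]{S2}.

\item If $\cL$ is ample, $a>0$, and $M$ is $\cL^a$-twisted with projective support, then $H^i(X,\gr\DR M)=0$ for $i>0$. This is \cite[Theorem 1.2]{DV2}, applied after embedding $X$ in a projective space.

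\item Suppose that $T$ is untwisted and that the characteristic varieties of $M$ and $T$ meet only in the zero section. Let $\Delta$ be the diagonal of $X$. Then $N=\Delta^!(M\boxtimes T)[d]$ is a Hodge module, and up to a shift of grading $\gr N=\gr M\Lotimes_{\cO_X}\gr T\otimes\omega_X^{-1}$ (\cite[3.5]{S1}, \cite[2.25]{S2}). Therefore
\[
\gr\DR(N)=\gr M\Lotimes_{\Sym T_X}\gr T\otimes\omega_X^{-1}.
\]

\item A reduced divisor $D$ is \emph{log canonical} if $|f|^{-2c}$ is locally integrable for every local equation $f$ and every $c<1$. In this case $F_0j_*\omega^H_{X\setminus D}=\omega_X(D)$ \cite[Proposition 10.1]{MP}.

\item The lowest Hodge piece of the intermediate extension of a local system with finite monodromy consists of the locally square integrable top forms. (Apply the decomposition theorem \cite{S1} to a resolution of a finite cover.)

\item Let $j:Q\to X$ be an affine embedding, and let $f\in H^0(\overline Q,\cL)$ cut out the boundary. For a Hodge module $M$ on $Q$, the twisted modules $j_!f^aM$ and $j_*f^aM$ agree for $a$ outside a discrete set. For every $a$ and all small $\epsilon>0$ we have \cite[Theorem 1.1]{DV2}
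\[
\gr j_!f^{a-\epsilon}M\simeq\gr j_!f^aM,\qquad \gr j_*f^{a+\epsilon}M\simeq\gr j_*f^aM.
\]
\end{enumerate}

\begin{lem}\label{l:bounds}
\begin{enumerate}
\item For an affine embedding $j$ of a smooth variety $Q$, we have $F_{-1}j_*\omega_Q^H=0$.
\item If $F_{-1}M=0$ and $i$ is a closed embedding, then $F_0\,i_*\cH^{-1}i^*M=0$.
\end{enumerate}
\end{lem}

\begin{proof}
The first claim is clear for the complement of a normal crossing divisor, and is preserved by projective direct images. The second is local, so let the subvariety be cut out by $g_1,\dots,g_r$. For $r=1$ we have $i_*i^*M=[\psi_{g,1}M\to\phi_{g,1}M]$ in degrees $-1,0$ \cite[2.24]{S2}. Here $F_p\phi_{g,1}$ is induced by $F_p$ of the direct image of $M$ under the graph embedding, and $F_p\psi_{g,1}$ is induced by $F_{p-1}$. For general $r$ we iterate these exact functors. Each summand in degree $-1$ involves exactly one $\psi$, so it has $F_0=0$.
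\end{proof}

\subsection{} A Hodge module $M$ on $\Gr$ is a Hodge module on a $G(O)$-stable Schubert variety $Z$. Let $Y\supset Z$ be a closed subscheme of $\Gr$ of finite type, embedded locally in a smooth variety $S$. Let $M_S$ be the corresponding filtered $D_S$-module. Its sections killed by the ideal of $Y$ form a filtered sheaf independent of $S$. The union over $Y$ is the sheaf underlying $M$, as in \cite[7.11]{BD}, together with its Hodge filtration. Cohomology is taken on the topological space $Z$.

Vector fields on $\Gr$ raise the filtration by at most one, so $\gr M$ is a graded module over $\Sym\fg(K)$. For the delta module at the base point we recover the PBW filtration of $\bV$.

\subsection{} For a dominant coweight $\la$, let $\Gr_\la$ be the $G(O)$-orbit of $t^\la$. It has dimension $2\langle\rho,\la\rangle$. Let $\cF_\la$ be the intermediate extension of $\omega^H_{\Gr_\la}(-\langle\rho,\la\rangle)$. It is pure of weight $0$, and its Hodge filtration begins in degree $-\langle\rho,\la\rangle$. We put $\cF_V=\bigoplus_\la\cF_\la\otimes\on{Hom}(V^\la,V)$, with multiplicity spaces of type $(0,0)$.

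The isomorphism $\cF_V*\cF_W\simeq\cF_{V\otimes W}$ respects Hodge filtrations (cf.\ \cite{Fed}). Indeed, the left side is a sum of modules $\cF_\nu\otimes E_\nu$ with $E_\nu$ pure of weight $0$. Its cohomology is a summand of a sum of Tate twisted cohomologies of Bott-Samelson varieties, so $E_\nu$ has type $(0,0)$.

The following vector is the one that appears in \cite[\S8]{BD}.

\begin{lem}\label{l:lowest}
The line bundle $\omega_{\Gr_\la}\otimes\cL$ has a nowhere vanishing $G(O)$-invariant section $s_\la$. It is locally square integrable on $\overline{\Gr}_\la$, it lies in $F_{-\langle\rho,\la\rangle}\Ga(\cF_\la)$, and $L_0s_\la=-\langle\rho,\la\rangle s_\la$.
\end{lem}

\begin{proof}
Let $x=t^\la$. The two quotients in \eqref{e:L} have bases $t^ne_\alpha$ and $t^{-n-1}e_{-\alpha}$ respectively, where $\alpha>0$ and $0\leq n<\langle\alpha,\la\rangle$. The first is the tangent space of $\Gr_\la$. So the fiber of $(\omega_{\Gr_\la}\otimes\cL)^{-2}$ is the product of the two determinants. The maximal torus acts trivially on it, and $L_0$ acts by $2\langle\rho,\la\rangle$. The stabilizer of $x$ in $G(O)$ is connected, so we obtain $s_\la$ and its eigenvalue.

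The variety $\overline{\Gr}_\la$ is normal with rational singularities \cite[8.2.2]{Kum}, and the boundary has codimension at least two. Hence $s_\la$ is locally square integrable, and (f) applies.
\end{proof}

\section{Bundles on the projective line}\label{s:bundles}

\subsection{} In this section we replace $\Gr$ by a smooth variety on which a unipotent group has finitely many orbits.

Let $z$ be the coordinate on $\bP^1$. Let $\bX$ classify $G$-bundles on $\bP^1$ with a trivialization on the formal disc at $0$ and a reduction to $B^-$ at $\infty$. This is Kashiwara's flag scheme for $G((z))$. Let $I^0\subset G[[z]]$ be the preimage of the unipotent radical of $B$, and let $K_n$ be the $n$th congruence subgroup. We recall the following from \cite{Kas} and \cite{KS}.

\begin{itemize}
\item The $I^0$-orbits $\bX^w$ are indexed by the affine Weyl group and have codimension $\ell(w)$. The action on the open orbit $\bX^e$ is free, and $\bX^w\subset w\bX^e\subset\bigcup_{y\leq w}\bX^y$.
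\item For each simple reflection $s$ there is a $G((z))$-equivariant $\bP^1$-bundle $\pi_s:\bX\to\bX_s$. If $w<ws$, then $\bX^w\cup\bX^{ws}$ is a union of fibers, in which $\bX^{ws}$ is a section.
\item A line bundle on $\bX$ is determined by its degrees on the fibers of the maps $\pi_s$.
\end{itemize}

Let $\Omega$ be a finite lower set for the Bruhat order containing the simple reflections. Take $n$ so large that $K_n\subset wI^0w^{-1}$ for all $w\in\Omega$, and put
\[
X=K_n\backslash\bigcup_{w\in\Omega}\bX^w,\qquad U=I^0/K_n,\qquad d=\dim X=\dim U.
\]
The $U$-orbits $j_w:X^w\to X$ are affine spaces. Let $\partial=X\setminus X^e$, a reduced divisor.

The affine spaces $K_n\backslash w\bX^e$ form an open cover of $X$. Their complements come from translates of the boundary of $\bX^e$, so they are linearly equivalent to $\partial$. Thus $\cO(\partial)$ is ample, and $X$ is a smooth quasi-projective variety.

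\subsection{} The next result is known (cf.\ \cite{KuS}), but it has a short proof.

\begin{prop}\label{p:lc}
We have $\omega_X\simeq\cO(-2\partial)$, and $\partial$ is log canonical.
\end{prop}

\begin{proof}
The invariant volume form on $X^e$ has divisor $-\sum_sm_s\overline{X^s}$ for some integers $m_s$. A general fiber of $\pi_s$ meets $X^s$ once, transversally, and misses the other components. Since $\omega_X$ has degree $-2$ on this fiber, $m_s=2$.

For the second claim we may enlarge $\Omega$ and $n$, so that $X$ contains any given fiber of $\pi_s$. The divisor $\partial$ has degree one on the fibers. Locally over the base it therefore has an equation $\alpha x_0+\beta x_1$, where $\alpha,\beta$ are functions on the base and $[x_0:x_1]$ are coordinates on $\bP^1$. Normalize $|x_0|^2+|x_1|^2=1$ and let $0<c<1$. The integral of $|\alpha x_0+\beta x_1|^{-2c}$ over any disc in $\bP^1$ is bounded above and below by positive multiples of $(|\alpha|+|\beta|)^{-2c}$. So log canonicity at one point of a fiber implies it at all points of that fiber. It holds on $X^e$, and we conclude by induction on $\ell(w)$.
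\end{proof}

\subsection{} Let $\fu=\Lie(U)$, and let $\Lambda\subset T^*X$ be the scheme-theoretic zero fiber of the moment map $T^*X\to\fu^*$. As a set, it is the union of the conormal bundles of the orbits. It therefore has codimension $d=\dim\fu$ and is a complete intersection:
\begin{equation}\label{e:ci}
\cO_\Lambda=\cO_{T^*X}\Lotimes_{\Sym\fu}\bC.
\end{equation}

\begin{sthm}\label{t:split}
There is a mixed Hodge module $T$ on $X$ such that:
\begin{enumerate}
\item $T$ is an iterated extension of modules $j_{w*}\omega^H_{X^w}\otimes E$, with $E$ a mixed Hodge structure;
\item $\omega_X(\partial)\otimes\cO_\Lambda$ is a direct summand of $\gr T$.
\end{enumerate}
\end{sthm}

The proof is deferred to Section \ref{s:splitting}.

\subsection{} Put $t=z-1$. Then $\Gr$ classifies bundles on $\bP^1$ trivialized away from $1$. Such a trivialization provides level structures at $0$ and $\infty$, so we get a map $\iota:\Gr\to\bX$. Viewing $\fg[t^{-1}]$ as functions of $z\neq1$, set
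\[
\fk=\{\xi\in\fg[t^{-1}]:\ \xi|_{z=0}\in\fn,\ \xi|_{z=\infty}\in\fb^-\},
\qquad
\fk_n=\{\xi\in\fk:\ \xi\equiv0\bmod z^n\},
\]
where $\fn=[\fb,\fb]$. Then $\fk/\fk_n=\fu$. Since $\fg\to\fg/\fn\oplus\fg/\fb^-$ is bijective, we also have
\begin{equation}\label{e:complement}
\fg(K)=\fg(O)\oplus\fk.
\end{equation}

Fix a $G(O)$-stable Schubert variety $Z$, and choose $\Omega$ large enough that $\iota$ induces a map $q$ from an open neighborhood of $Z$ to $X$. This map intertwines the actions of $\fk$ and $\fu$. For a Hodge module $M$ on $Z$, possibly twisted, let $M_X$ be its direct image on $X$.

\begin{lem}\label{l:reduce}
For large $n$ the following hold.
\begin{enumerate}
\item The map $q$ is formally smooth, $q|_Z$ is a closed embedding, and $q^*\cO(\partial)\simeq\cL$.
\item The natural map $\gr M\Lotimes_{\Sym\fk_n}\bC\to\gr M_X$ is an isomorphism of sheaves of $\Sym\fu$-modules.
\end{enumerate}
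\end{lem}

\begin{proof}
A lift of a point of $X$ is a trivialization on the affine curve $\bP^1\setminus\{1\}$ compatible with the level structures. Such trivializations extend across nilpotent thickenings, so $q$ is formally smooth. Two of them differ by a unique element $g$ of the ind-group
\[
\mathcal K_n=\{g\in G[t^{-1}]:\ g\equiv1\bmod z^n,\ g|_{z=\infty}\in B^-\}.
\]
If both lie in $Z$, the pole order of $g$ in a faithful representation is bounded in terms of $Z$. For $n$ beyond this bound, $g=1$. So $q|_Z$ is a proper monomorphism, hence a closed embedding.

Deformation theory identifies $q^*\omega_X$ with $\det R\Ga(\bP^1,\on{ad}P)$, where $P$ is the universal bundle. The level structures contribute only constant lines. By \eqref{e:L}, this determinant is $\cL^{-2}$. A line bundle on $\Gr$ is determined by its degrees on the Schubert curves, so Proposition \ref{p:lc} gives $\iota^*\cO(\partial)\simeq\cL$.

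By the first paragraph, the completion of $\Gr$ along $Z$ is a torsor over the completion of $X$ along $Z$, under the formal group of $\fk_n=\Lie(\mathcal K_n)$. Over an affine open subset of $Z$, the torsor has a section extending the inclusion of $Z$. In the resulting product decomposition, $M$ is the external product of $M_X$ with the delta module of the formal group, with the product filtration. So locally $\gr M=\gr M_X\otimes\Sym\fk_n$, which proves (2).
\end{proof}

\subsection{} We call $M$ \emph{transversal} if the characteristic variety of $M_X$ meets $\Lambda$ only in the zero section.

\begin{lem}\label{l:generic}
A general $G(O)$-translate of $M$ is transversal.
\end{lem}

\begin{proof}
Choose a Whitney stratification $\{Z_\alpha\}$ of $Z$ adapted to $M$. The group $G(O)$ acts on $Z$ through a finite-dimensional quotient $H$. By \eqref{e:complement} and the surjectivity of $dq$, the map
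\[
H\times Z_\alpha\to X,\qquad(h,x)\mapsto q(hx),
\]
is transversal to every $U$-orbit. By generic smoothness, for general $h$ every $q(hZ_\alpha)$ is transversal to every $X^w$. The characteristic variety of $(hM)_X$ lies in the union of the conormal bundles of the $q(hZ_\alpha)$.
\end{proof}

\section{Proof of the vanishing theorem}\label{s:vanishing}

\subsection{} Call a twisted Hodge module $M$ on $Z$ \emph{acyclic} if no $F_pM\otimes\cL$ has higher cohomology. Equivalently, $\gr M\otimes\cL$ has none. In this section we deduce from the Splitting Theorem that $M$ is acyclic whenever $a\geq0$.

\begin{lem}\label{l:nakayama}
Let $\fa$ be a vector space. Let $\cN=\bigoplus\cN_p$ be a sheaf of graded $\Sym\fa$-modules on $Z$ with $\cN_p=0$ for $p\ll0$. Then $\cN$ has no higher cohomology if and only if $R\Ga(\cN\Lotimes_{\Sym\fa}\bC)$ lies in degrees $\leq0$.
\end{lem}

\begin{proof}
The degree $p$ part of the tensor product is the bounded complex
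\[
\cdots\to\textstyle\bigwedge^2\fa\otimes\cN_{p-2}\to\fa\otimes\cN_{p-1}\to\cN_p.
\]
Cohomology on $Z$ commutes with direct sums. Hence, if the $\cN_{p'}$ with $p'<p$ have no higher cohomology, this complex and $\cN_p$ have the same cohomology in positive degrees. Now induct on $p$.
\end{proof}

\subsection{} Define
\[
\Phi(M)=R\Ga\big(T^*X,\ \gr M_X(\partial)\Lotimes\cO_\Lambda\big).
\]
Lemma \ref{l:reduce} and \eqref{e:ci} give
\begin{equation}\label{e:phi}
\Phi(M)=R\Ga(\Gr,\gr M\otimes\cL)\Lotimes_{\Sym\fk}\bC.
\end{equation}
From Lemma \ref{l:nakayama} we obtain:

\begin{cor}\label{c:criterion}
$M$ is acyclic if and only if $\Phi(M)$ lies in degrees $\leq0$. In particular, acyclicity depends only on $\gr M_X$.
\end{cor}

\subsection{} Let $a\geq0$. Since $\cL$ is $G(O)$-equivariant, translation does not affect acyclicity. By Lemma \ref{l:generic} we may assume that $M$ is transversal.

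Take $T$ as in the Splitting Theorem. Its characteristic variety lies in $\Lambda$. By (d), $N=\Delta^!(M_X\boxtimes T)[d]$ is an $\cO(\partial)^a$-twisted Hodge module supported on $Z$, and $\Phi(M)$ is a direct summand of $R\Ga(X,\gr\DR N)$. It remains to see that the latter complex lies in degrees $\leq0$.

For $a>0$ this is (c). For $a=0$ it is enough, by (b), to show that $H^i(X,\DR N)=0$ for $i>0$. The perverse sheaf underlying $N$ is an iterated extension of the perverse sheaves underlying
\[
\Delta^!(M_X\boxtimes j_{w*}\omega^H_{X^w})[d].
\]
By base change, each of these has the form $j_{w*}P_w$. The complex $P_w$ is perverse, because $X^w$ is open in its closure. As $X^w$ is affine, Artin's theorem gives $H^i(X^w,P_w)=0$ for $i>0$.

This proves Theorem \ref{t:main}(1) and the ``if'' part of Theorem \ref{t:range}.

\section{Above the critical level}\label{s:sharp}

\subsection{} We now show that vanishing fails for every $a<0$. The first step is the wall-crossing induction of \cite{DV2}. Fix $Z$. Call $a$ \emph{good} if every $\cL^a$-twisted Hodge module on $Z$ which is smooth along the Iwahori orbits is acyclic.

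\begin{lem}\label{l:monotone}
If $a$ is good, then so is every $a'>a$.
\end{lem}

\begin{proof}
An Iwahori orbit $j:Q\to Z$ is an affine space, and an extremal section $f$ of $\cL$ cuts out its boundary. We claim that $a$ is good as soon as all the modules $j_!f^a\omega_Q^H$ are acyclic. Indeed, given $M$, take $Q$ open in its support. Then $j_!j^*M$ is the tensor product of $j_!f^a\omega_Q^H$ with a Hodge structure. The kernel and cokernel of $j_!j^*M\to M$ have smaller support. The claim follows by induction and the exactness of $F_p$.

Now apply (g) on $X$, together with Corollary \ref{c:criterion}. If $a$ is good, then so is $a+\epsilon$ for all small $\epsilon>0$, since
\[
\gr j_!f^{a+\epsilon}\omega_Q^H=\gr j_*f^{a+\epsilon}\omega_Q^H\simeq\gr j_*f^a\omega_Q^H.
\]
Similarly, if $a-\epsilon$ is good for all small $\epsilon>0$, then $a$ is good. These two statements imply the lemma.
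\end{proof}

It is therefore enough to find, for each integer $r>0$, a $G(O)$-equivariant $\cL^{-1/r}$-twisted Hodge module which is not acyclic. We construct its dual.

\subsection{} Let $\la$ be regular dominant, and let $\pi:\Gr_\la\to G/B$ be the projection. Then $\cL|_{\Gr_\la}$ is the pullback of an ample line bundle whose weight is linear in $\la$. After replacing $\la$ by a multiple, we may assume that
\[
\cL|_{\Gr_\la}=\pi^*R^r,\qquad H^0(G/B,\Omega^1\otimes R)\neq0
\]
for some line bundle $R$. The sheaf $\omega_{\Gr_\la}\otimes\pi^*R$ is an $\cL^{1/r}$-twisted Hodge module, with finite monodromy in any local trivialization of $\cL$. Let $M$ be its intermediate extension, indexed so that the Hodge filtration begins at $F_0$. It is $G(O)$-equivariant, and hence transversal by Lemma \ref{l:generic}.

\begin{lem}\label{l:syzygy}
$H^{-1}\Phi(M)\neq0$.
\end{lem}

\begin{proof}
Multiplication by $s_\la$ identifies $\pi^*R$ with $F_0M\otimes\cL$ over $\Gr_\la$. If $g$ is a section of $\pi^*R$, then $g^r$ extends to $\overline{\Gr}_\la$ by normality, so $g$ is locally bounded. Thus $gs_\la$ is locally square integrable, and (f) gives
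\begin{equation}\label{e:F0}
F_0\Ga(M)=H^0(\Gr_\la,\pi^*R).
\end{equation}

Over $\Gr_\la$, the sheaf $\gr_1M$ is the tensor product of $F_0M$ with the normal bundle. The normal space at $x$ is $\fg(K)/(\fg(O)+\fg_x)$. At $x=t^\la$, the kernel of the map to it from $t^{-1}\fg(O)/\fg(O)\simeq\fg$ is the nilradical of the stabilizer of $\pi(x)$. By equivariance, these kernels form the subbundle $\pi^*\Omega^1\subset\fg\otimes\cO$.

Take a nonzero element $\sum\xi_i\otimes g_i$ of $H^0(G/B,\Omega^1\otimes R)\subset\fg\otimes H^0(G/B,R)$, and put
\[
m=\sum(t^{-1}\xi_i)\cdot g_i\in F_1\Ga(M).
\]
Its restriction to $\Gr_\la$ lies in $F_0$. By \eqref{e:F0}, and because $M$ has no sections supported on the boundary, $m\in F_0\Ga(M)$.

Now $\fg(O)$ preserves the Hodge filtration, so it acts by zero on $\gr M$. By \eqref{e:complement}, we have found a nonzero element in the kernel of $\fk\otimes\gr_0\Ga(M)\to\gr_1\Ga(M)$. We know from Section \ref{s:vanishing} that $M$ is acyclic, and $\gr_{-1}M=0$. So by \eqref{e:phi} this kernel is the degree one part of $H^{-1}\Phi(M)$.
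\end{proof}

\subsection{} Write $(-)^\vee=R\mathcal{H}om(-,\cO_{T^*X})[d]$. By (a), Proposition \ref{p:lc} and \eqref{e:ci},
\[
(\gr M_X(\partial))^\vee\simeq\gr\bD M_X(\partial),\qquad\cO_\Lambda^\vee\simeq\cO_\Lambda.
\]
By transversality, $\gr M_X\Lotimes\cO_\Lambda$ has proper support. The canonical bundle of $T^*X$ is trivial, so Serre duality gives $\Phi(\bD M)\simeq\Phi(M)^*$. Lemma \ref{l:syzygy} now shows that $H^1\Phi(\bD M)\neq0$. Hence the $\cL^{-1/r}$-twisted module $\bD M$ is not acyclic. Theorem \ref{t:range} follows.

\section{Birth of the oper filtration}\label{s:opers}

\subsection{} In this section we prove Theorem \ref{t:main}(2). For $m\in\Ga(M)$ and $v\in\cV=\Ga(\cF_V)^{G(O)}$, let $m*v$ be the image of $m\otimes v$ under \eqref{e:hecke}. This product is associative and functorial. On invariant vectors it is the tensor structure of Theorem \ref{t:ff}, and for trivial $V$ it is the action of $\fz$.

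\begin{lem}\label{l:product}
If $m\in F_p\Ga(M)$ and $v\in\cV\cap F_{p'}\Ga(\cF_V)$, then $m*v\in F_{p+p'}\Ga(M*\cF_V)$.
\end{lem}

\begin{proof}
We unwind the definition. Locally over the first factor, the convolution space $\Gr\tilde\times\Gr$ is a product. There the twisted product $M\tilde\boxtimes\cF_V$ is the external product, with the product filtration. The pullback of $\cL$ under the multiplication map is $\cL\tilde\boxtimes\cL$. Since $v$ is invariant, the local sections $m\boxtimes v$ glue to a global section, which lies in $F_{p+p'}$.

The element $m*v$ is its image under the canonical map from the sheaf-theoretic direct image of a right $D$-module to its $D$-module direct image. This map is filtered, by the definition of the filtration on a proper direct image.
\end{proof}

\subsection{} The operator $L_0$ grades $\fz$ by non-negative integers, with $\bC$ in weight zero. Let $\fz_+$ be the ideal spanned by the positive weights. It defines the oper $\partial_t+p_{-1}$. In $\cV=\fz\otimes V$, the subspace $1\otimes V(j)$ has $L_0$-weight $j$, and $L_{-1}$ induces $\pm p_{-1}$ on $\cV/\fz_+\cV=V$.

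\begin{prop}\label{p:weights}
Every element of $\cV$ of $L_0$-weight $j$ lies in $F_j\Ga(\cF_V)$.
\end{prop}

\begin{proof}
Call a vector \emph{bounded} if it has some $L_0$-weight $j$ and lies in $F_j$. By Lemma \ref{l:product}, products of bounded vectors are bounded. Morphisms of representations preserve boundedness. So does $L_{-1}$, which raises the weight by one and acts through a vector field on $\Gr$. Homogeneous elements of $\fz$ are bounded, since the PBW degree in $\bV$ is at most the weight. By the graded Nakayama lemma, it therefore suffices to lift each weight vector $v\in V=\cV/\fz_+\cV$ to a bounded vector.

By Lemma \ref{l:lowest}, $s_\la\in\cV^\la$ is bounded. Its weight is the lowest one in $\cV^\la$, so it reduces to a nonzero highest weight vector of $V^\la$. By the representation theory of the principal $\mathfrak{sl}_2$, the bounded vector $L_{-1}^{2\langle\rho,\la\rangle}s_\la$ reduces to a nonzero lowest weight vector.

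Now let $v\in V$ have weight $\nu$. For sufficiently dominant $\la$, there is a morphism
\[
V^{\la+\nu}\otimes(V^\la)^*\to V
\]
sending the product of a highest and a lowest weight vector to $v$ \cite{PRV}. We multiply the bounded lifts of these two vectors and apply this morphism.
\end{proof}

\subsection{} Choose a basis $v_i\in V(j_i)$ of $V$, with dual basis $v_i^*\in V^*(-j_i)$. By Proposition \ref{p:weights}, $v_i\in F_{j_i}$ and $v_i^*\in F_{-j_i}$. Lemma \ref{l:product} gives
\[
F_{p-j_i}\Ga(M)*v_i\subset F_p\Ga(M*\cF_V).
\]

Conversely, let $m\in F_p\Ga(M*\cF_V)$, and use \eqref{e:hecke} to write $m=\sum m_i*v_i$. Evaluation $V\otimes V^*\to\bC$ induces a filtered map $\on{ev}:M*\cF_V*\cF_{V^*}\to M$. We have
\[
\on{ev}(m*v_k^*)=\sum_im_i*\on{ev}(v_i*v_k^*)=m_k.
\]
By Lemma \ref{l:product} again, $m_k\in F_{p-j_k}\Ga(M)$. This proves Theorem \ref{t:main}(2).

Corollary \ref{c:main} follows from part (1) of the theorem for $\cF_V$ and part (2) for the delta module.

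\section{Proof of the Splitting Theorem}\label{s:splitting}

\subsection{} We return to the variety $X$ of Section \ref{s:bundles}. Let $N$ be a mixed Hodge module on a nonempty $U$-stable open subset of $X$. Call $N$ \emph{admissible} if it has a finite filtration such that:
\begin{itemize}
\item the top quotient is $j_{e*}\omega^H_{X^e}$;
\item every other subquotient is $j_{w*}\omega^H_{X^w}\otimes E$, with $w\neq e$ and $E$ a mixed Hodge structure satisfying $F_0E=0$.
\end{itemize}
By Lemma \ref{l:bounds}(1), Proposition \ref{p:lc} and (e), an admissible module satisfies
\begin{equation}\label{e:lowest}
F_{-1}N=0,\qquad F_0N\isom F_0j_{e*}\omega^H_{X^e}=\omega_X(\partial).
\end{equation}

\begin{prop}\label{p:tilting}
There is a mixed Hodge module $T$ on $X$ such that both $T$ and $\bD T$ are admissible.
\end{prop}

\begin{proof}
We begin with $\omega^H_{X^e}$ and add one orbit at a time. Suppose that $T'$ has been constructed on an open set $X'$. Let $X^w$ be an orbit such that $X'\sqcup X^w$ is open, and let $j$ and $i$ be the inclusions of $X'$ and $X^w$ into this union.

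The orbits are affine, so $j_*T'$ and $j_*\bD T'$ are Hodge modules, and they are admissible. By duality, $j_!T'$ is a Hodge module as well. Let $A$ and $C$ be the kernel and cokernel of $j_!T'\to j_*T'$. They are supported on $X^w$ and smooth along it. Pullback from a point to the affine space $X^w$ is fully faithful on derived categories, and its image contains all smooth modules. So $A$ and $C$ are constant. Moreover $\on{Ext}^2(C,A)=0$, since $\on{Ext}^2$ vanishes for mixed Hodge structures.

It follows that the cone of $j_!T'\to j_*T'$ is isomorphic to $A[1]\oplus C$. Let $T$ be the fiber of the resulting map $j_*T'\to A[1]$. It fits into exact sequences
\[
0\to A\to T\to j_*T'\to0,\qquad 0\to j_!T'\to T\to C\to0.
\]
We have $A=i_*\cH^{-1}i^*j_*T'$. So $F_0A=0$ by \eqref{e:lowest} and Lemma \ref{l:bounds}(2), and $T$ is admissible.

The dual of the second sequence is $0\to\bD C\to\bD T\to j_*\bD T'\to0$. Here $\bD C$ is the kernel of $j_!\bD T'\to j_*\bD T'$, so the same argument shows that $\bD T$ is admissible.
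\end{proof}

\subsection{} Let $\Xi$ be the quotient of the right $D$-module $\omega_X(\partial)\otimes_{\cO_X}D_X$ by the relations
\[
s\otimes\xi+\Lie_\xi(s)\otimes1,\qquad s\in\omega_X(\partial),\ \xi\in\fu.
\]
We filter it by the order of differential operators. It is generated by $F_0\Xi$, and it restricts to $\omega_{X^e}$ on the open orbit.

\begin{lem}\label{l:xi}
We have $\gr\Xi=\omega_X(\partial)\otimes\cO_\Lambda$, and $\bD\Xi\simeq\Xi$ as filtered modules.
\end{lem}

\begin{proof}
The differential operators $\Lie_\xi$ define an action of $\fu$ on $\omega_X(\partial)\otimes D_X$ with coinvariants $\Xi$. Consider the Chevalley complex $\bigwedge^\bullet\fu\otimes\omega_X(\partial)\otimes D_X$, with $\bigwedge^k\fu$ in filtration degree $k$. Its associated graded is the twist by $\omega_X(\partial)$ of the Koszul complex computing \eqref{e:ci}. It is therefore a filtered resolution of $\Xi$. This proves the first claim and shows that $\gr\Xi$ is Cohen-Macaulay.

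Duality replaces a line bundle $\mathcal E$ in an induced module $\mathcal E\otimes D_X$ by $\mathcal E^{-1}\otimes\omega_X$, and it transposes differential operators. By Proposition \ref{p:lc}, the invariant volume form identifies $\cO(-\partial)$ with $\omega_X(\partial)$, equivariantly for $U$. So the dual of our resolution is the Chevalley cochain complex of the same $\fu$-module. Since $\fu$ is unimodular, this is the chain complex shifted by $d$, in both degree and filtration. These are the shifts in our normalization of $\bD$, as one sees on $X^e$.
\end{proof}

\begin{lem}\label{l:map}
For every admissible $N$ on $X$, there is a filtered map $\Xi\to N$ which is an isomorphism over $X^e$.
\end{lem}

\begin{proof}
Let $\on{act},\on{pr}:U\times X\to X$ be the action and the projection. Since $U$ is an affine space, $\on{pr}^*$ is fully faithful on derived categories of Hodge modules. Its essential image is closed under extensions and contains the objects $\on{act}^*(j_{w*}\omega^H_{X^w}\otimes E)$. So it contains $\on{act}^*N$. Restricting to the identity of $U$, we find that $\on{act}^*N\simeq\on{pr}^*N$.

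Thus $N$ is equivariant as a Hodge module, and the vector fields $\xi\in\fu$ preserve $F_0N$. By \eqref{e:lowest}, $F_0N=\omega_X(\partial)$ has no torsion. The identity $s\cdot\xi=-\Lie_\xi(s)$, valid on $X^e$, therefore holds in $F_0N$. So the inclusion $\omega_X(\partial)\to N$ induces the required map.
\end{proof}

\subsection{} Take $T$ as in Proposition \ref{p:tilting}. Lemma \ref{l:map} provides filtered maps $\alpha:\Xi\to T$ and $\alpha':\Xi\to\bD T$. Dualizing the second and using Lemma \ref{l:xi}, we get a filtered map $\beta:T\to\Xi$.

The composite $\beta\alpha$ restricts to an automorphism of the $D$-module $\omega_{X^e}$, that is, to a nonzero scalar. It preserves the line bundle $F_0\Xi=\omega_X(\partial)$, so it acts there by the same scalar. Since $F_0\Xi$ generates $\Xi$, the map $\beta\alpha$ is this scalar on all of $\Xi$.

Hence $\Xi$ is a direct summand of $T$ as a filtered $D$-module. Passing to associated graded sheaves proves the Splitting Theorem. \qed

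\begin{thebibliography}{BBM}

\bibitem[BBM]{BBM} A. Beilinson, R. Bezrukavnikov, I. Mirkovi\'c, \emph{Tilting exercises}, Mosc. Math. J. 4 (2004).

\bibitem[BD]{BD} A. Beilinson, V. Drinfeld, \emph{Quantization of Hitchin's integrable system and Hecke eigensheaves}, preprint.

\bibitem[BT]{BT} R. Bezrukavnikov, R. Travkin, with T.-H. Chen and X. Zhu, \emph{Quantization of Hitchin integrable system via positive characteristic}, arXiv:1603.01327.

\bibitem[DM]{DM} D. Davis, L. Mason-Brown, \emph{Hodge theory, intertwining functors, and the Orbit Method for real reductive groups}, arXiv:2503.14794.

\bibitem[DV1]{DV1} D. Davis, K. Vilonen, \emph{Hodge filtrations on tempered Hodge modules}, arXiv:2206.09091.

\bibitem[DV2]{DV2} D. Davis, K. Vilonen, \emph{Unitary representations of real groups and localization theory for Hodge modules}, arXiv:2309.13215.

\bibitem[Fed]{Fed} R. Fedorov, \emph{Satake equivalence for Hodge modules on affine Grassmannians}, arXiv:2112.06747.

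\bibitem[FF]{FF} B. Feigin, E. Frenkel, \emph{Affine Kac-Moody algebras at the critical level and Gelfand-Dikii algebras}, Internat. J. Modern Phys. A 7, Suppl. 1A (1992).

\bibitem[FG1]{FG1} E. Frenkel, D. Gaitsgory, \emph{$D$-modules on the affine Grassmannian and representations of affine Kac-Moody algebras}, Duke Math. J. 125 (2004).

\bibitem[FG2]{FG2} E. Frenkel, D. Gaitsgory, \emph{Localization of $\hat\fg$-modules on the affine Grassmannian}, Ann. of Math. 170 (2009).

\bibitem[Gai]{Gai} D. Gaitsgory, \emph{Construction of central elements in the affine Hecke algebra via nearby cycles}, Invent. Math. 144 (2001).

\bibitem[Kas]{Kas} M. Kashiwara, \emph{The flag manifold of Kac-Moody Lie algebra}, in Algebraic analysis, geometry, and number theory, Johns Hopkins Univ. Press, 1989.

\bibitem[KS]{KS} M. Kashiwara, M. Shimozono, \emph{Equivariant $K$-theory of affine flag manifolds and affine Grothendieck polynomials}, Duke Math. J. 148 (2009).

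\bibitem[Kum]{Kum} S. Kumar, \emph{Kac-Moody groups, their flag varieties and representation theory}, Birkh\"auser, 2002.

\bibitem[KuS]{KuS} S. Kumar, K. Schwede, \emph{Richardson varieties have Kawamata log terminal singularities}, Int. Math. Res. Not. (2014).

\bibitem[Lia]{Lia} S. Liang, \emph{A coherent version of geometric Satake equivalence}, arXiv:2601.07390.

\bibitem[Loc]{Loc} \emph{On the local Langlands duality for Hitchin systems}, arXiv:2612.34445.

\bibitem[MP]{MP} M. Musta\c t\u a, M. Popa, \emph{Hodge ideals}, Mem. Amer. Math. Soc. 262 (2019).

\bibitem[PRV]{PRV} K. R. Parthasarathy, R. Ranga Rao, V. S. Varadarajan, \emph{Representations of complex semi-simple Lie groups and Lie algebras}, Ann. of Math. 85 (1967).

\bibitem[Ras]{Ras} S. Raskin, \emph{A geometric proof of the Feigin-Frenkel theorem}, Represent. Theory 16 (2012).

\bibitem[RY]{RY} S. Raskin, D. Yang, \emph{Affine Beilinson-Bernstein localization at the critical level}, Ann. of Math. 200 (2024).

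\bibitem[SS]{SS} C. Sabbah, C. Schnell, \emph{The MHM project}, online manuscript.

\bibitem[S1]{S1} M. Saito, \emph{Modules de Hodge polarisables}, Publ. RIMS 24 (1988).

\bibitem[S2]{S2} M. Saito, \emph{Mixed Hodge modules}, Publ. RIMS 26 (1990).

\end{thebibliography}

\end{document}
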